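# Fractional logarithms and forbidden patterns for maximal operators over boxes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a translation and dilation invariant family of axis-parallel boxes in $\mathbb R^3$ whose maximal operator has sharp weak type $L(\log L)^{\log_3 6}$. Thus a sharp logarithmic exponent need not be an integer. This answers a question of D'Aniello and Moonens and disproves the homothecy invariant case of a conjecture of Hagelstein and Stokolos. We also characterize, in every dimension $d$, the translation invariant families for which the Jessen–Marcinkiewicz–Zygmund exponent $d-1$ is sharp. For all other families that exponent can be lowered by a positive amount.

## 1. Introduction

A *box* is a product of $d$ bounded open intervals. A *basis* is a nonempty translation invariant family $\mathcal B$ of boxes in $\mathbb R^d$. It is *homothecy invariant* if it is also closed under the dilations $x\mapsto\lambda x$, $\lambda>0$. Write $\langle f\rangle_R$ for the mean of $f$ on $R$, and set
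$$M_{\mathcal B}f(x)=\sup_{x\in R\in\mathcal B}\langle |f|\rangle_R .$$

Throughout, $\varphi:[0,\infty)\to[0,\infty)$ is nondecreasing with $\varphi(0)=0$. The basis has *weak type $\varphi$* if
$$|\{M_{\mathcal B}f>\lambda\}|\le C\int\varphi(|f|/\lambda)\qquad\text{for all } f \text{ and all }\lambda>0 .$$
Let $\Phi_\alpha(u)=u\log^\alpha(e+u)$. We call $\Phi_\alpha$ *sharp* for $\mathcal B$ if $\mathcal B$ has weak type $\Phi_\alpha$, but has no weak type $\varphi$ with $\varphi=o(\Phi_\alpha)$ at infinity. The *critical exponent* of $\mathcal B$ is the infimum of the $\alpha\ge0$ for which $\mathcal B$ has weak type $\Phi_\alpha$.

### Previous results

Every basis has weak type $\Phi_{d-1}$ [JMZ, Gu]. In the plane, Stokolos [St1] proved that either $\Phi_0$ or $\Phi_1$ is sharp, and gave a criterion deciding which. For $d\ge3$, D'Aniello and Moonens [DM] recorded two open problems.

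1. If $\Phi_\alpha$ is sharp for a basis, must $\alpha$ be an integer?
2. For which bases is $\Phi_{d-1}$ sharp?

Hagelstein and Stokolos [HS, Conjecture 1] conjectured that every basis has a sharp $\Phi_\alpha$ with $\alpha$ an integer. They singled out homothecy invariant bases as a "special but important case", and verified the conjecture for side lengths $(s,2^js,t)$ with $j$ in a prescribed set.

Martikainen [Ma], following Córdoba [Co] and Rey [Re], recently proved Zygmund's conjecture: if one side is a nondecreasing function of the others, the basis has weak type $\Phi_{d-2}$. He also disproved the general form of the Hagelstein–Stokolos conjecture, using a family of volume-one boxes in $\mathbb R^3$ with sharp endpoint $L\log L\log\log L$ [Ma, Theorem F]. That family has critical exponent $1$, has no sharp $\Phi_\alpha$, and is not homothecy invariant. So it decides neither Problem 1 nor the homothecy invariant case.

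For Problem 2, sufficient conditions are given in [St2, DM, DHS, HS, Ga] and by Hagelstein, Oniani and Stokolos [HOS].

### New results

**Theorem A.**

1. *For every $d\ge3$ there is a homothecy invariant basis in $\mathbb R^d$ for which $\Phi_\alpha$ is sharp with $\alpha=\log_36=1.6309\ldots$. Moreover, if this basis has weak type $\varphi$, then $\varphi(u)\ge c\,\Phi_\alpha(u)$ for some $c>0$ and all large $u$.*
2. *For every $\varepsilon>0$ there is a homothecy invariant basis in $\mathbb R^3$ whose critical exponent lies in $(2-\varepsilon,2)$.*

The *spectrum* of $\mathcal B$ is the set $S\subset\mathbb Z^d$ of vectors $(\lceil\log_2\ell_1\rceil,\dots,\lceil\log_2\ell_d\rceil)$, where $\ell_1,\dots,\ell_d$ are the side lengths of a box in $\mathcal B$.

A *pattern* is a finite nonempty set $L\subset\mathbb Z_{\ge0}^d$. Put $m_i=\max_{n\in L}n_i$. A set $S\subset \mathbb Z^d$ *contains the pattern $L$* if on each axis $i$ there are disjoint nonempty integer intervals $J_{i,0}<\dots<J_{i,m_i}$ such that $S$ meets $\prod_iJ_{i,n_i}$ for every $n\in L$. Otherwise $S$ *avoids* $L$. Let
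$$\Lambda_m=\{n\in\mathbb Z_{\ge0}^d: n_1+\dots+n_d=m\}.$$

**Theorem B.** *Let $d\ge2$, and let $\mathcal B$ be a basis with spectrum $S$. Then $\Phi_{d-1}$ is sharp for $\mathcal B$ if and only if $S$ contains the pattern $\Lambda_m$ for every $m$. If $S$ avoids $\Lambda_m$, then $\mathcal B$ has weak type $\Phi_{d-1-\varepsilon}$ for some $\varepsilon=\varepsilon(d,m)>0$.*

The "if" direction is due to [HOS, Theorem 2]. The converse and the gain in the exponent are new. By Theorem A(2), $\varepsilon(3,m)$ cannot be chosen independently of $m$.

### Method

The approach comes from the bound of Charalampopoulos, Gawrychowski and Ghazawi [CGG] on the number of distinct quartics in a two-dimensional string. They attach to each position the points $(\lfloor\log\text{height}\rfloor,\lfloor\log\text{width}\rfloor)$ of the rectangles charged to it, and study these points in the dominance order using Dilworth's theorem. They then save a logarithm by the forbidden-pattern theorem of Marcus and Tardos [MT]. We follow the same plan, but let the resolution of the logarithmic axes depend on the position.

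A *$k$-division* partitions each axis of $\mathbb Z^d$ into at most $k$ intervals, called *bins* and numbered in increasing order. The *address* of a point is the vector of its bin numbers. Its *cell* is the product of its bins. Let $A_S(k)$ be the largest size, over all $k$-divisions, of an antichain in the coordinatewise order consisting of addresses of points of $S$.

**Theorem C.** *Let $\mathcal B$ have spectrum $S$, and let $\alpha>0$. If $A_S(k)=O(k^\alpha)$, then $\mathcal B$ has weak type $\Phi_\alpha$.*

A counting principle for geometric maximal operators also appears in [Ma, Section 5]. Theorem C may overlap with it, and we claim no priority for Theorem C or for the following illustration. Our proof is self-contained.

Suppose $S=S'\times\mathbb Z$ with $S'\subset\mathbb Z^2$. If $S'$ contains every pattern $\{0,\dots,m\}^2$, then $S$ contains every $\Lambda_m$, so $\Phi_2$ is sharp. Otherwise all address sets of $S'$ avoid a fixed permutation matrix. The Marcus–Tardos theorem then gives $A_S(k)=O(k)$, and hence weak type $\Phi_1$. This is the same saving as in [CGG].

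Theorems A and B require new extremal results in place of the Marcus–Tardos theorem. These are Propositions 2 and 3.

**Notation.** We write $\#P$ for cardinality, $\chi_E$ for an indicator, and $\mathbf 1=(1,\dots,1)$. The maximal operator $M^*$ over all boxes of a product of dyadic grids satisfies $\|M^*f\|_2\le2^d\|f\|_2$, by Doob's inequality in each variable.

## 2. Proof of Theorem C

### Step 0: reduction to a grid

For $\eta\in\{0,1/3\}$, the intervals $2^a([0,1)+n+(-1)^a\eta)$, with $a,n\in\mathbb Z$, form a dyadic grid. Every interval of length at most $2^a$ lies in an interval of length $2^{a+2}$ from one of these two grids. Thus $M_{\mathcal B}$ is at most $8^d$ times the maximum of $2^d$ maximal operators over grid boxes with sides $2^{s_i+2}$, $s\in S$.

Say that a grid box has *generation* $s$ if its sides are $2^{-s_i}$. Replacing $S$ by $-S-2\cdot\mathbf 1$ does not change $A_S$. By homogeneity and monotone convergence, it therefore suffices to prove the following statement.

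*Let $f\ge0$ be bounded and compactly supported. Let $\mathcal R$ be a finite family of boxes from one product grid, with generations in $S$ and with $\langle f\rangle_R>1$. Then $\Omega=\bigcup_{R\in\mathcal R}R$ satisfies $|\Omega|\le C\int\Phi_\alpha(f)$.*

Put $g=1+f$ and $d\mu=f\,dx$. Let $E^i_a$ denote averaging in the variable $x_i$ over grid intervals of length $2^{-a}$, and put $G^i_a=E^i_ag$. Choose $a_-\le a_+$ so that all generations in $\mathcal R$ lie in $[a_-,a_+]^d$, and so that $G^i_{a_-}<2$ everywhere for every $i$.

### Step 1: a division at each point

For each $x$ and $i$, cut $[a_-,a_+]$ into bins as follows. The first bin starts at $\tau_1=a_-$. The $(j+1)$-st bin starts at the least $\tau_{j+1}\in(\tau_j,a_+]$ for which
$$G^i_{\tau_{j+1}}(x)/G^i_{\tau_j}(x)\notin(1/2,2).$$
Let $K_i(x)$ be the number of bins, and put $K=\max_iK_i$. By construction,
$$G^i_{a'}(x)\le4G^i_a(x)\quad\text{whenever $a,a'$ share a bin on axis $i$ at $x$.}\tag{1}$$

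We claim that
$$\int fK^\alpha\le C\int\Phi_\alpha(f).\tag{2}$$
It suffices to prove this for each $K_i$ on each line parallel to axis $i$. The set $\{K_i=1\}$ contributes at most $\int f$.

Since $g\ge1$ and $G^i_{a_-}<2$, the first jump is upward. Hence $\{K_i\ge2\}$ is a disjoint union of grid intervals $I$, of length $2^{-\tau_2}$, with $\langle g\rangle_I\ge2$. In particular $\int_Ig\le2\int_If$.

Let $\rho=3/(2\sqrt2)>1$. We have $\sqrt u\le(1+u)/2$ for all $u>0$, and $\rho\sqrt u\le(1+u)/2$ for $u\notin(1/2,2)$. Set $\tau_j=\infty$ for $j>K_i$, and $G^i_\infty=g$. By optional stopping, $G^i_{\tau_{j+1}}/G^i_{\tau_j}$ has conditional mean $1$. It follows that $\rho^{\min(j,K_i)}(G^i_{\tau_j})^{1/2}$, $j\ge2$, is a supermartingale on $I$. Therefore
$$\int_I\rho^{K_i}\sqrt g\le\rho^2|I|\langle g\rangle_I^{1/2}\le2\rho^2\int_If .$$
Considering the cases $\rho^{K_i}\le g$ and $\rho^{K_i}>g$ separately gives
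$$fK_i^\alpha\le C\Phi_\alpha(f)+C\rho^{K_i}\sqrt g.$$
Integrating over $I$ and summing proves (2).

### Step 2: the good part of a box

Let $R\in\mathcal R$ have generation $s$. We construct $R^*\subset R$ with
$$\mu(R^*)\ge\mu(R)/2,\tag{3}$$
such that every grid box $Q\subset R$ of generation $q\in[a_-,a_+]^d$ satisfies
$$\mu\{x\in Q\cap R^*: q\text{ and }s\text{ have the same address at }x\}\le C\langle f\rangle_R|Q|.\tag{4}$$

Put $\kappa=16d$, $g_0=g$ and $g_i=E^i_{s_i}g_{i-1}$. On $R$, the function $g_i$ does not depend on $x_1,\dots,x_i$, and $g_d=\langle g\rangle_R\le2\langle f\rangle_R$.

Call $x\in R$ *$i$-bad* if $E^i_ag_{i-1}(x)>\kappa g_i(x)$ for some $a\ge s_i$ that shares a bin with $s_i$ on axis $i$ at $x$. Let $R^*$ be the set of points of $R$ that are not $i$-bad for any $i$.

*Proof of (3).* Fix $i$. Let $\sigma(x)$ be the least $a\in[s_i,a_+]$ with $E^i_ag_{i-1}(x)>\kappa g_i(x)$, or $\infty$ if there is none. On each segment crossing $R$ parallel to axis $i$, the mean of $g_{i-1}$ is $g_i$. By the dyadic weak $(1,1)$ inequality, $\{\sigma<\infty\}$ occupies at most a fraction $1/\kappa$ of each such segment.

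By (1), every $i$-bad point lies in one of the sets
$$U_a=R\cap\{\sigma=a\}\cap\{G^i_a\le4G^i_{s_i}\}.$$
The indicator of $U_a$ is fixed by $E^i_a$, so $\int_{U_a}g=\int_{U_a}G^i_a$. Also, $G^i_{s_i}$ is constant on each of the segments. Hence
$$\sum_a\int_{U_a}g\le4\int_{R\cap\{\sigma<\infty\}}G^i_{s_i}\le\frac4\kappa\int_Rg\le\frac{\mu(R)}{2d}.$$
Summing over $i$ gives (3).

*Proof of (4).* Let $\psi_i$ be the indicator of $\{E^i_{q_i}g_{i-1}\le\kappa g_i\}$. Every $\psi_i$ equals $1$ on the set in (4). On $Q$, the function $\psi_i$ depends only on $x_{i+1},\dots,x_d$. Thus
$$\int_Qg_{i-1}\psi_i\cdots\psi_d=\int_Q(E^i_{q_i}g_{i-1})\,\psi_i\cdots\psi_d\le\kappa\int_Qg_i\,\psi_{i+1}\cdots\psi_d .$$
Applying this for $i=1,\dots,d$ gives (4) with $C=2\kappa^d$.

### Step 3: Dilworth's theorem

Partition $\Omega$ into measurable sets $\Omega_R\subset R$, $R\in\mathcal R$. Put
$$\beta_R=\frac{|\Omega_R|}{|R|},\qquad w_R=\frac{\beta_R}{\langle f\rangle_R}\le\beta_R,\qquad h=\sum_Rw_R\chi_{R^*}.$$
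By (3), $\int h\,d\mu\ge|\Omega|/2$.

For $F\ge0$ we have $\int F\sum_R\beta_R\chi_R\le\int_\Omega M^*F\le2^d|\Omega|^{1/2}\|F\|_2$. By duality,
$$\sum_{R,R'}\beta_R\beta_{R'}|R\cap R'|\le4^d|\Omega|.\tag{5}$$

Let $c_x(R)$ be the address at $x$ of the generation of $R$. By Dilworth's theorem, these addresses can be partitioned into at most $A_S(K(x))$ chains. Cauchy–Schwarz over the chains gives
$$\frac{h(x)^2}{A_S(K(x))}\le2\sum_{R,R':\ c_x(R')\le c_x(R)}w_Rw_{R'}\,\chi_{R^*\cap R'}(x).$$

The generation of a nonempty intersection $R\cap R'$ is the coordinatewise maximum of the two generations. So if $c_x(R')\le c_x(R)$, its address at $x$ is $c_x(R)$. Applying (4) with $Q=R\cap R'$, and then (5), we obtain
$$\int\frac{h^2}{A_S(K)}\,d\mu\le C\sum_{R,R'}w_Rw_{R'}\langle f\rangle_R|R\cap R'|\le C|\Omega|.$$
A second application of Cauchy–Schwarz gives
$$|\Omega|^2/4\le\Big(\int h\,d\mu\Big)^2\le C|\Omega|\int fA_S(K).$$
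Now use $A_S(K)\le CK^\alpha$ and (2). ∎

## 3. Lower bounds from patterns

The next lemma is Stokolos's "crystal" construction [St2], essentially in the form of [HOS, Lemma 3]. We include a proof.

**Lemma 1.** *Suppose the spectrum of $\mathcal B$ contains a pattern $L$ all of whose points have coordinate sum $\sigma$. If $\mathcal B$ has weak type $\varphi$, then*
$$\varphi(2^{N+d+1})\ge c\,2^N\,\#L\qquad\text{for all integers }N\ge\sigma .$$
*Here $c>0$ depends only on $d$ and the weak type constant.*

*Proof.* We may assume that all intervals $J_{i,n}$ lie in a finite range $(a_0,a_1)$. Put $t_{i,r}=\max J_{i,r-1}$ for $1\le r\le m_i$. For $a\in J_{i,n}$, we have $t_{i,r}<a$ exactly when $r\le n$.

Work in the cube $[0,2^{a_1})^d$. Let $\epsilon_{i,r}(x)$ be the binary digit of $x_i$ with place value $2^{t_{i,r}}$. Let $E$ be the set where all $\epsilon_{i,r}$ vanish, together with $N-\sigma$ further fixed digits of $x_1$ of place value below $2^{a_0}$.

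For $n\in L$, let $X_n$ be the set where, for every $i$, the largest $r$ with $\epsilon_{i,r}=1$ is $n_i$. Here $n_i=0$ means that there is no such $r$. These sets are disjoint, and $|X_n|\ge2^{N-d}|E|$.

Choose $s$ in the spectrum with $s_i\in J_{i,n_i}$ for all $i$. Each $x\in X_n$ lies in a dyadic box $Q$ with sides $2^{s_i}$. Exactly $N$ of the digits defining $E$ vary on $Q$, and the others vanish there. Thus $|E\cap Q|=2^{-N}|Q|$.

Some box of $\mathcal B$ has sides in $(2^{s_i-1},2^{s_i}]$. Its $2^d$ translates placed in the corners of $Q$ cover $Q$ up to a null set. One of them is therefore contained in
$$U=\{M_{\mathcal B}\chi_E>2^{-N-d-1}\}.$$
It follows that $M^*\chi_U\ge2^{-d}$ on every $X_n$. By the $L^2$ bound for $M^*$,
$$2^{N-d}|E|\,\#L\le16^d|U|\le C\varphi(2^{N+d+1})|E|.\qquad∎$$

## 4. A forbidden-pattern theorem for antichains

**Proposition 2.** *For $d\ge2$ and $m\ge1$ there are $\varepsilon\in(0,1)$ and $C$ such that every antichain $P\subset\{1,\dots,k\}^d$ avoiding $\Lambda_m$ has $\#P\le Ck^{d-1-\varepsilon}$.*

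*Proof.* Suppose not. Put $\gamma=(d-1)/d$ and $\gamma_j=\gamma-1/(dj)$. For each $j\ge2$ there is a finite antichain $P_j$ avoiding $\Lambda_m$ such that
$$\max_W\frac{\#(P_j\cap W)}{(\#W)^{\gamma_j}}>j,$$
where $W$ ranges over products of finite nonempty integer intervals.

Let $W_j$ attain the maximum. Replace $P_j$ by $P_j\cap W_j$, and translate so that $W_j=\prod_i\{1,\dots,k_i\}$. Then
$$\#P_j>j(\#W_j)^{\gamma_j},\qquad\frac{\#(P_j\cap W)}{\#P_j}\le\Big(\frac{\#W}{\#W_j}\Big)^{\gamma_j}\quad\text{for all }W.\tag{6}$$

An antichain has at most one point on each axis-parallel line, so $\#P_j\le\#W_j/k_i$. Thus $k_i\le(\#W_j)^{1-\gamma_j}$ for all $i$. Since $\prod_i k_i=\#W_j$, it follows that
$$k_i\ge(\#W_j)^{1-(d-1)(1-\gamma_j)}.$$
The exponent tends to $1/d$, and $\#W_j>j$. So every $k_i$ tends to infinity with $j$.

*A limit measure.* Divide the $i$-th coordinate by $k_i$, and let $\mu_j$ be the uniform probability measure on the rescaled $P_j$. A subsequence converges weakly to a probability measure $\mu$ on $[0,1]^d$. This measure has two properties:

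- **(a)** $\mu(Q)\le|Q|^\gamma$ for every open box $Q$. This follows from (6) and $k_i\to\infty$.
- **(b)** No two points $x,x'$ of its support satisfy $x_i<x_i'$ for all $i$. Otherwise some $P_j$ would contain two comparable points.

*A tangent hyperplane.* Let $\pi$ be the orthogonal projection onto $\mathbf 1^\perp$. If $v$ is a difference of two points of the support, then $\min v_i\le0\le\max v_i$ by (b). So the mean of the coordinates of $v$ has absolute value at most $\max v_i-\min v_i\le2|\pi v|$. Hence the support lies on the graph
$$\{y+\psi(y)\mathbf 1:y\in\mathbf 1^\perp\}$$
of a Lipschitz function $\psi$. By (a), the projected measure $\pi_*\mu$ gives mass $O(r^{d-1})$ to every ball of radius $r$. It therefore has a bounded density $w$.

By the theorems of Lebesgue and Rademacher, there is a Lebesgue point $y_0$ of $w$ at which $w(y_0)>0$ and $\psi$ is differentiable. Put $x_0=y_0+\psi(y_0)\mathbf 1$ and $\nu_r(E)=r^{1-d}\mu(x_0+rE)$. For $F\in C_c(\mathbb R^d)$,
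$$\int F\,d\nu_r=\int_{\mathbf 1^\perp}F\Big(y+\frac{\psi(y_0+ry)-\psi(y_0)}r\,\mathbf 1\Big)w(y_0+ry)\,dy .$$
So, as $r\to0$, the measures $\nu_r$ converge vaguely to a positive multiple $\nu$ of surface measure on a hyperplane $\Pi=\{c\cdot x=0\}$. Properties (a) and (b) pass to $\nu_r$, because $d\gamma=d-1$, and then to $\nu$.

Suppose $c_i=0$ for some $i$. The box with $i$-th side $(-T,T)$ and all other sides $(-1,1)$ then has $\nu$-measure proportional to $T$. For large $T$ this contradicts (a). If $c$ has entries of both signs, then $\Pi$ contains a vector with all coordinates positive, contradicting (b). We may therefore assume that all $c_i>0$.

*Finding the pattern.* For $n\in\Lambda_m$, the open box
$$Q_n=\{x:|c_ix_i-n_i+m/d|<1/2\text{ for all }i\}$$
has its centre on $\Pi$, so $\nu(Q_n)>0$. For some small $r$, all the boxes $x_0+rQ_n$ therefore have positive $\mu$-measure. For some large $j$, all of them meet the rescaled $P_j$. Thus $P_j$ contains $\Lambda_m$, a contradiction. ∎

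**Proof of Theorem B.** Suppose $S$ contains every $\Lambda_m$. Lemma 1 with $N=m$ gives $\varphi(2^{m+d+1})\ge c\,m^{d-1}2^m$ whenever $\mathcal B$ has weak type $\varphi$. So $\Phi_{d-1}$ is sharp.

Suppose instead that $S$ avoids $\Lambda_m$. Every set of addresses of points of $S$ also avoids $\Lambda_m$, since a union of consecutive bins is an interval. Proposition 2 gives $A_S(k)\le Ck^{d-1-\varepsilon}$, and Theorem C gives weak type $\Phi_{d-1-\varepsilon}$. ∎

## 5. Fractional exponents

Let $t\ge2$. A *digit set* is a set $D\subset\{0,\dots,t-1\}^3$ on which the coordinate sum is constant and each coordinate takes all $t$ values. Call $\theta$ *admissible* for $D$ if $\theta>1/2$ and every $D$-valued random variable $\omega$ satisfies
$$H(\omega)\le\theta\big(H(\omega_1)+H(\omega_2)+H(\omega_3)\big),\tag{7}$$
where $H$ is Shannon entropy. Define the patterns
$$D_n=\Big\{\sum_{\ell=0}^{n-1}t^\ell\omega^{(\ell)}:\ \omega^{(\ell)}\in D\Big\}.$$

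**Proposition 3.** *For every digit set $D$ there is a set $S\subset\mathbb Z^3$ with $S+\mathbb Z\mathbf 1=S$ that contains every pattern $D_n$ and satisfies $A_S(k)=O(k^{3\theta})$ for every admissible $\theta$.*

### Construction

Put $b_j=2^{j+2}t$, $B_0=1$ and $B_{j+1}=b_jB_j$. For $\omega\in D$ let
$$v_\ell(\omega)=(\omega_1B_{3\ell},\ \omega_2B_{3\ell+1},\ \omega_3B_{3\ell+2}).$$
Fix $\omega^*\in D$, and set
$$T_n=\Big\{\sum_{\ell<n}v_\ell(\omega^{(\ell)}):\omega^{(\ell)}\in D\Big\},\qquad c_n=\sum_{\ell<n}v_\ell(\omega^*).$$
The sets $T_n-c_n$ increase with $n$. Let $T$ be their union, and put $S=T+\mathbb Z\mathbf 1$.

For digits $0\le a_\ell<t$ and each $i\in\{1,2,3\}$, the map $\sum a_\ell t^\ell\mapsto\sum a_\ell B_{3\ell+i-1}$ is strictly increasing. Hence $S$ contains the pattern $D_n$.

For the upper bound, fix a $k$-division and an antichain of addresses. Let $P\subset S$ contain one point for each of these addresses. Addresses that agree in two coordinates are comparable, so:

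$$\text{any two of its three bins determine a point of }P.\tag{8}$$

We show that (8) implies $\#P\le Ck^{3\theta}$.

### Step 1: removing carries

Write each $p\in P$ as $x_p+y_p\mathbf 1$ with $x_p\in T$. After translating $P$ and the division along $\mathbf 1$, we may assume that all $y_p\ge0$. Choose $n$ so large that $x_p\in T_n-c_n$ and $y_p\le B_{3n}/4$ for all $p$.

Every integer in $[0,B_{3n})$ has a unique expansion $\sum_{j<3n}a_jB_j$ with $0\le a_j<b_j$. Call an integer *safe* if it lies in this range and $a_j\le b_j-t$ for all $j$.

Let $z$ be a uniformly random integer in $[0,B_{3n})$. The probability that $y_p+z\ge B_{3n}$ is at most $1/4$. The residue of $y_p+z$ modulo $B_{3n}$ is uniform, so it is unsafe with probability at most $\sum_jt/b_j\le1/2$. Thus, for some $z$, the number $y_p+z$ is safe for at least a quarter of the points.

Keep those points, and translate them and the division by $c_n+z\mathbf 1$. We may now assume
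$$P\subset\{x+y\mathbf 1:\ x\in T_n,\ y\text{ safe}\}.$$

These sums involve no carries. Group the digits in places $3\ell,3\ell+1,3\ell+2$ into the *$\ell$-th block*. If the $\ell$-th block of $y$ is $Y=(y_1,y_2,y_3)$, then the $\ell$-th blocks of the three coordinates of $x+y\mathbf 1$ are
$$\xi_1=(y_1+\omega_1,y_2,y_3),\quad\xi_2=(y_1,y_2+\omega_2,y_3),\quad\xi_3=(y_1,y_2,y_3+\omega_3)$$
for some $\omega\in D$. Let $\Gamma_\ell$ be the set of all such triples $\xi=(\xi_1,\xi_2,\xi_3)$, as $Y$ and $\omega$ vary. Order blocks by the integers they represent. Then $\Gamma_\ell$ has three properties.

**(i)** Any two of $\xi_1,\xi_2,\xi_3$ determine $Y$ and two coordinates of $\omega$, and hence determine $\xi$. So distinct elements of $\Gamma_\ell$ differ in at least two coordinates.

**(ii)** For fixed $\omega$, each $\xi_i$ is a strictly increasing function of $Y$.

**(iii)** For all nonnegative functions $a_1,a_2,a_3$ on the set of blocks,
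$$\sum_{\xi\in\Gamma_\ell}\prod_{i=1}^3a_i(\xi_i)^\theta\le\prod_{i=1}^3\Big(\sum_\zeta a_i(\zeta)\Big)^\theta .$$

To prove (iii), let $\xi$ be any random element of $\Gamma_\ell$. Then
$$H(\xi_1)=H(y_2,y_3)+H(y_1+\omega_1\mid y_2,y_3)\ge H(y_2,y_3)+H(\omega_1\mid Y),$$
and similarly for $\xi_2$ and $\xi_3$. Han's inequality states that $\sum_{i<j}H(y_i,y_j)\ge2H(Y)$. Combining it with (7), applied conditionally on $Y$, gives
$$\theta\sum_iH(\xi_i)\ge2\theta H(Y)+H(\omega\mid Y)\ge H(\xi).$$

We finish by the standard entropy duality [CC]. We may assume that $\sum_\zeta a_i(\zeta)=1$ for each $i$, and that the left side $Z$ of (iii) is positive. Give $\xi$ the law $Z^{-1}\prod_ia_i(\xi_i)^\theta$. By Gibbs' inequality,
$$\log Z=H(\xi)+\theta\sum_i\mathbb E\log a_i(\xi_i)\le H(\xi)-\theta\sum_iH(\xi_i)\le0 .$$
This proves (iii).

### Step 2: a tree of cubes

If all bins were single points, iterating (iii) would finish the proof, as in the tensorization argument of Kane and Tao [KT]. The remaining work handles bins that cut across the digit structure.

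Fix $0\le r\le n$, and choose an element of $\Gamma_\ell$ for each $r\le\ell<n$. The integer points of $[0,B_{3n})^3$ whose coordinates have these blocks form a cube $N=N^1\times N^2\times N^3$, called a *node*. The nodes form a tree under inclusion. The children of $N$ are indexed by $\Gamma_{r-1}$, the leaves are single points, and every point of $P$ is a leaf.

Intersect all bins with $[0,B_{3n})$ and discard the empty ones. Let $k_i(N)$ be the number of bins of axis $i$ contained in $N^i$, and put $V(N)=k_1(N)k_2(N)k_3(N)$. By (iii),
$$\sum_{N'\text{ child of }N}V(N')^\theta\le V(N)^\theta.\tag{9}$$
Consequently $\sum V(N)^\theta\le k^{3\theta}$ over any family of disjoint nodes.

Say that $N$ has *class* $j\ge0$ if $2^j\le V(N)^\theta<2^{j+1}$. By (9), a node has at most one child in its own class. So the nodes of class $j$ split into maximal descending paths. Since $V$ is monotone under inclusion, the top nodes of these paths are disjoint. Hence
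$$\text{there are at most }2^{-j}k^{3\theta}\text{ paths of class }j.\tag{10}$$

The *home* of $p\in P$ is the smallest node containing the whole cell of $p$. A home has $V\ge1$, so it lies on one of these paths.

**Claim.** *A path $N_0\supset\dots\supset N_m$ contains the homes of at most $C\,V(N_0)^{1/2}$ points of $P$, where $C$ depends only on $\#D$.*

The claim and (10) give
$$\#P\le Ck^{3\theta}\sum_{j\ge0}2^{-j}\,2^{(j+1)/(2\theta)}=O(k^{3\theta}),$$
because $\theta>1/2$. So the claim implies Proposition 3.

### Step 3: proof of the claim

Let $P'$ be the set of points whose homes lie on the path, and put $\Delta=\sum_ik_i(N_0)$. The cells of these points lie in $N_0$. By (8),
$$\#P'\le \frac{V(N_0)}{\max_ik_i(N_0)}\le\frac{3V(N_0)}{\Delta}.$$
It suffices to show that $\#P'\le C\Delta$, since the geometric mean of the two bounds gives the claim.

Let $N_{m+1}$ have empty sides. For $0\le h\le m$ put
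$$\delta_h=\sum_i\big(k_i(N_h)-k_i(N_{h+1})\big),\qquad P_h=P'\cap(N_h\setminus N_{h+1}).$$
Then $\sum_h\delta_h=\Delta$ and $\delta_m>0$.

Call a bin of axis $i$ *$h$-outer* if it meets $N_h^i$ and is not contained in $N_{h+1}^i$. At most two bins can meet an interval without being contained in it. So there are at most $\delta_h+6$ $h$-outer bins on the three axes together.

If $N_h$ is a leaf, then $h=m$ and $\#P_h\le1$. Otherwise each $p\in P_h$ lies in a child $N'\ne N_{h+1}$ of $N_h$, and two facts hold.

- At least two bins of $p$ are $h$-outer. Indeed, by (i), the sides of $N'$ and $N_{h+1}$ are disjoint on at least two axes.
- At least one bin of $p$ *protrudes*, meaning that it is not contained in the corresponding side of $N'$. Otherwise the home of $p$ would be $N'$ or a descendant of $N'$, and these are off the path.

*Indices with $\delta_h=0$.* Consider a maximal run $h_0,\dots,h_1$ of such indices. Every bin contained in $N^i_{h_0}$ is also contained in $N^i_{h_1+1}$. So a bin that is $h$-outer for some $h$ in the run meets $N^i_{h_0}$ without being contained in it. There are at most two such bins per axis. By (8), the whole run accounts for at most $3\cdot2\cdot2=12$ points. Each run is followed by an index with $\delta_h>0$. All runs together therefore account for at most $12\Delta$ points.

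*Indices with $\delta_h>0$.* Fix $\omega\in D$, and consider only the children of $N_h$ with this value of $\omega$. By (ii), their sides are pairwise disjoint on each axis and occur in the same order on all three axes. The points of $P_h$ in these children are of two kinds.

1. The point has an $h$-outer bin that does not protrude. That bin determines the child. The point also has a protruding bin on another axis, for which there are then at most four choices. By (8), there are at most $4(\delta_h+6)$ such points.

2. The point has two $h$-outer bins that both protrude. Fix their two axes, in one of three ways. By (8), each child contains at most four such points. Select one point from each child that contains any. Taken in the order of the children, their pairs of bin numbers are distinct and nondecreasing in both entries. Each new pair uses an $h$-outer bin not used before, so at most $\delta_h+6$ points are selected. This gives at most $12(\delta_h+6)$ points of the second kind.

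Summing over $\omega$ gives $\#P_h\le16(\delta_h+6)\,\#D\le112\,\delta_h\,\#D$. Altogether, $\#P'\le(12+112\,\#D)\Delta$. This proves the claim and Proposition 3. ∎

### Proof of Theorem A

Given a digit set $D$, let $\mathcal B_D$ consist of all boxes with side lengths
$$(\lambda2^{x_1},\ \lambda2^{x_2},\ \lambda2^{x_3}),\qquad x\in T,\ \lambda>0 .$$
This basis is homothecy invariant and has spectrum $S$. By Proposition 3 and Theorem C,
$$\mathcal B_D\text{ has weak type }\Phi_{3\theta}\text{ for every admissible }\theta.\tag{11}$$

The pattern $D_n$ has $(\#D)^n$ points. They all have the same coordinate sum, which is at most $3t^n$. For a large integer $N$, apply Lemma 1 with the largest $n$ such that $3t^n\le N$. Since $\varphi$ is nondecreasing, we obtain:
$$\text{if $\mathcal B_D$ has weak type }\varphi,\text{ then }\varphi(u)\ge c\,\Phi_{\log_t\#D}(u)\text{ for all large }u.\tag{12}$$

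**Part 1.** Take $t=3$, and let $D$ be the six permutations of $(0,1,2)$. Put $\theta=\frac13\log_36=0.5436\ldots$.

We use the permanent inequality of Bristiel and Caputo [BC]: for $p\ge1$, a nonnegative $n\times n$ matrix with rows $R_i$ has permanent at most
$$\max\{1,\ n!/n^{n/p}\}\prod_i\|R_i\|_p.$$
For $n=3$ and $p=1/\theta$ the constant is $1$. Given a $D$-valued random variable $\omega$, apply this to the matrix with entries $\mathbb P(\omega_i=j)^\theta$. It gives
$$\sum_{\eta\in D}q(\eta)\le1,\qquad\text{where }q(\eta)=\prod_i\mathbb P(\omega_i=\eta_i)^\theta .$$
By Gibbs' inequality, $H(\omega)\le-\mathbb E\log q(\omega)=\theta\sum_iH(\omega_i)$. So $\theta$ is admissible. Both (11) and (12) now have exponent $\log_36$, which proves Part 1 for $d=3$.

For $d>3$, make sides $3,\dots,d$ equal, and call the resulting spectrum $\tilde S$. Taking the common refinement of the bins on those axes shows that $A_{\tilde S}(k)\le A_S(dk)$. Also, $\tilde S$ contains the patterns $D_n\times\{0\}^{d-3}$. So (11) and (12) continue to hold.

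**Part 2.** Let $D=\{\omega\in\mathbb Z^3_{\ge0}:\omega_1+\omega_2+\omega_3=t-1\}$. We show that some $\theta<2/3$ is admissible.

The ratio $H(\omega)/\sum_iH(\omega_i)$ is a continuous function of the law of $\omega$ away from the point masses. Any two coordinates determine $\omega$, so $H(\omega)\le H(\omega_i)+H(\omega_j)$ for $i\ne j$. The ratio is therefore at most $2/3$, with equality only if the coordinates are pairwise independent. In that case
$$\sum_i\operatorname{Var}\omega_i=\operatorname{Var}(\omega_1+\omega_2+\omega_3)=0,$$
so the law is a point mass.

Next suppose that $\omega$ equals some $\eta$ with probability $1-\delta$, where $\delta>0$ is small. Write $p_\zeta=\mathbb P(\omega=\zeta)$. Then
$$H(\omega)=\sum_{\zeta\ne\eta}p_\zeta\log\frac1{p_\zeta}+O(\delta),\qquad H(\omega_i)\ge\sum_{\zeta:\,\zeta_i\ne\eta_i}p_\zeta\log\frac1{p_\zeta}-\delta\log\#D .$$
Every $\zeta\ne\eta$ differs from $\eta$ in at least two coordinates. Hence $\sum_iH(\omega_i)\ge2H(\omega)-O(\delta)$, while $H(\omega)\ge\delta\log(1/\delta)$. So the ratio has upper limit at most $1/2$ at each point mass. By compactness, its supremum is strictly less than $2/3$.

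By (11) and (12), the critical exponent of $\mathcal B_D$ lies in
$$\Big[\log_t\frac{t(t+1)}2,\ 2\Big).$$
The left endpoint tends to $2$ as $t\to\infty$. ∎

**Remark.** We do not determine the full set of critical exponents in $\mathbb R^3$. In particular, the argument does not produce exponents in $(1,3/2)$.
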